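\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{condition}[theorem]{Condition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\mr}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Av}{\mathbb{A}}
\newcommand{\mc}{\mathcal}
\newcommand{\eps}{\epsilon}
\newcommand{\rmd}{\mathrm{d}}

\title{McKean-Vlasov SDEs with general interaction through reflecting boundaries: well-posedness, critical mass and propagation of chaos}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study diffusions in a smooth domain of $\mr^d$ which interact through their reflection terms, by a smooth kernel of arbitrary size and sign. All coefficients, including the oblique direction of reflection, may depend on the law. For initial laws without boundary mass, the McKean-Vlasov SDE has a unique strong solution until the law approaches an explicit set of jammed states, described by a mean-field version of the completely-$\mc S$ condition. Before that time the particle system converges at the optimal rate $N^{-1/2}$. An explicit critical mass separates global well-posedness from breakdown. This answers a question of Coghi, Dreyer, Friz, Gajewski, Guhlke and Maurelli.
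\end{abstract}

\tableofcontents

\section{Introduction}

This paper concerns $N$ diffusions confined to a domain, in which the push that one particle receives from the boundary is passed on to all the others. We determine how long the limiting equation stays well posed, and how fast the particles approach it.

\textbf{The model and the results}. Let $D\subset\mr^d$ have smooth compact boundary and inward normal $n$. The particle system is
\begin{align}
\rmd X^i_t=b(t,X^i_t,\mu^N_t)\rmd t+\sigma(t,X^i_t,\mu^N_t)\rmd W^i_t+\gamma(X^i_t,\mu^N_t)\rmd L^i_t+\frac1N\sum_{j=1}^NG(X^i_t,X^j_t,\mu^N_t)\rmd L^j_t.\label{eq:intro}
\end{align}
Here $\mu^N_t$ is the empirical measure, $L^i$ is the boundary local time which keeps $X^i$ in $\bar D$, and $\gamma\cdot n=1$ on $\partial D$. The McKean-Vlasov SDE is obtained by replacing empirical averages with expectations.

Put $a_\mu(x,y)=n(x)\cdot G(x,y,\mu)$. We call a law $\mu$ \emph{jammed} if some probability measure $\pi$ on $\partial D$ satisfies
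\begin{align}
\pi(\rmd x)\le\Big(\int a_\mu(x,y)\pi(\rmd y)\Big)^-\mu(\rmd x).\label{eq:jam}
\end{align}
We assume that the coefficients are smooth and that the noise does not degenerate in the normal direction. No smallness, sign, symmetry or convexity assumption is made. The results are as follows.
\begin{itemize}
\item If the initial law does not charge $\partial D$, the McKean-Vlasov SDE has a unique strong solution up to a time $T^*>0$. If $T^*<\infty$, all limit points of the law at $T^*$ are jammed (Theorem \ref{thm:wp}).
\item On every $[0,T]$ with $T<T^*$, the particles converge pathwise at rate $N^{-1/2}$ (Theorem \ref{thm:chaos}).
\item If $a$ does not depend on $\mu$, the threshold is the critical mass
\begin{align}
M_*=\inf_{\pi\in\mc P(\partial D)}\int_{\partial D}\frac{\pi(\rmd x)}{\big(\int a(x,y)\pi(\rmd y)\big)^-}\in(0,\infty].\label{eq:Mstar}
\end{align}
Solutions are global if $M_*>1$. Some smooth initial densities lead to breakdown if $M_*<1$ (Theorem \ref{thm:mass}).
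\item A solution exists from every law which is not jammed. If that law charges $\partial D$, uniqueness can fail, even for a purely repulsive kernel (Theorem \ref{thm:boundary}).
\end{itemize}

\textbf{Motivation}. Starting from a model of lithium-ion batteries, Coghi, Dreyer, Friz, Gajewski, Guhlke and Maurelli \cite{CDF} studied reflected particles in $[0,1]$ with prescribed average, which leads to $G(x,y)=-n(y)$. They proved well-posedness of the limit and convergence of the particles, with rate $(\log N)^{-1/2}$ for the time marginals. Their proof uses the fact that this interaction is an orthogonal projection. They left open the question of well-posedness and particle approximation when the direction of reflection depends on the empirical measure in a more general way. Such systems also arise in queueing networks, liquidity models and cell polarisation \cite{Ata,BHJ,CHMV}.

\textbf{Background}. When the local time of a particle acts only on that particle, the theory goes back to Sznitman \cite{Szn84}. See \cite{HST} for optimal rates and \cite{WHY} for oblique subgradients.

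The closest works are those of Baker, Hambly and Jettkant \cite{BHJ} and of Atar \cite{Ata}. Their mean-field limits are Brownian motions on the half-line with a constant kernel $G=-\alpha$. For $\alpha\ge0$, \cite{BHJ} proves well-posedness and propagation of chaos until an atom of mass at least $1/\alpha$ forms at the origin, and obtains the rate $N^{-1/2}$ in probability when $\alpha<1$. The paper \cite{Ata} proves well-posedness and propagation of chaos for all $\alpha<1$, and also treats random coefficients. On the PDE side, critical masses were found for specific boundary-driven drifts in \cite{CHMV,MS}.

For fixed $N$, a semimartingale reflected Brownian motion in an orthant exists from every starting point exactly when the reflection matrix is completely-$\mc S$. It is then unique in law \cite{RW,TW}.

\textbf{Novelty}. To our knowledge, these are the first well-posedness and convergence results for general kernels $G$. The condition \eqref{eq:jam} and the formula \eqref{eq:Mstar} also appear to be new. In the half-line model, Theorem \ref{thm:chaos} extends the rate of \cite{BHJ} to the critical and supercritical regimes.

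We do not recover everything that is known for the special models. The paper \cite{CDF} allows zero noise and drifts singular at the boundary, and its particle system has an additional Brownian correction. The uniqueness results of \cite{BHJ,Ata} allow initial boundary mass, which Theorem \ref{thm:boundary} shows to be impossible for general kernels. We do not study continuation after $T^*$.

\textbf{Method of proof}. The first step is a stability estimate, uniform in $N$, which holds while a thin boundary layer contains a small fraction of the mass. The feedback is then a contraction, as in the Harrison--Reiman theory \cite{HR}, whatever the size of $G$. The estimate combines a test function in the spirit of Dupuis and Ishii \cite{DI} with the exponential weight of Lions and Sznitman \cite{LS}. Solutions are constructed by penalization \cite{Men,Ata}.

The second step shows that boundary mass cannot appear before the law jams. A blow-up argument proves that the mean local time is $\frac12$-H\"older away from jammed laws. This is an infinite-dimensional counterpart of the oscillation inequality of Bernard and El Kharroubi \cite{BEK}. A $\frac12$-H\"older push is too weak to hold mass on the boundary against the noise. On the half-line this last observation is used in \cite{BHJ}, based on \cite{BCS}.

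\textbf{Organization of the paper}. Section \ref{sec:pde} is an informal discussion. Section \ref{sec:setting} contains the assumptions and statements, and Section \ref{sec:proof} the proofs. The Appendix proves a maximal inequality for independent processes.

\section{The associated PDE and the jamming condition}\label{sec:pde}

This section is formal and is not used later. Take $\sigma$ scalar and constant, and $\gamma=n$. If the limit process has density $u$, its mean local time has density $\frac{\sigma^2}2u$ on the boundary. Hence $u$ solves
\begin{align*}
\partial_tu=\frac{\sigma^2}{2}\Delta u-\nabla\cdot(vu),\qquad v(t,x)=b(t,x,u_t)+\frac{\sigma^2}2\int_{\partial D}G(x,y,u_t)u_t(y)\,\rmd S(y),
\end{align*}
with no flux through $\partial D$. The drift is thus generated by the boundary trace of the density.

Suppose now that $\mu$ has mass on $\partial D$, and that local time is produced with spatial distribution $\pi$. The mass at $x$ is pushed against the wall at speed $(\int a_\mu(x,y)\pi(\rmd y))^-$, so it produces local time as on the right of \eqref{eq:jam}. A law is jammed when some $\pi$ can sustain itself in this way, without any noise.

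For an empirical measure, \eqref{eq:jam} involves the reflection matrix $R_{ij}=\delta_{ij}+N^{-1}a_\mu(x^i,x^j)$ of the particles on $\partial D$. It says that some nonzero $p\ge0$ has $(Rp)_i\le0$ whenever $p_i>0$. This is the failure of the completely-$\mc S$ property \cite[Section 3.9]{CPS}.

\section{The setting and the main results}\label{sec:setting}

\subsection{The particle system}

Let $D\subset\mr^d$ be an open set, possibly unbounded, with smooth compact nonempty boundary. Fix $\phi\in C_b^\infty(\mr^d)$ and $r_0>0$ such that $D=\{\phi>0\}$ and $\phi$ is the signed distance to $\partial D$ on $\{|\phi|\le r_0\}$. Set $n=\nabla\phi$ on $\mr^d$.

The coefficients depend on a law $\mu$ through $m=\mu F=\int F\rmd\mu$. Here $F\in C^4_c(\mr^d;H)$ and $H$ is a separable Hilbert space. The kernel is $G(x,y,\mu)=\Gamma(x,\mu F)F(y)$.

\begin{condition}\label{cond}
\begin{enumerate}
\item[i)] The maps $b,\sigma$, from $[0,\infty)\times\mr^d\times H$ to $\mr^d$ and $\mr^{d\times d'}$, are measurable, bounded, and Lipschitz in $(x,m)$ uniformly in $t$.
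\item[ii)] The maps $\gamma,\Gamma$, from $\mr^d\times H$ to $\mr^d$ and $L(H,\mr^d)$, are of class $C^3_b$.
\item[iii)] For $x\in\partial D$ we have $\gamma\cdot n=1$ and $|\sigma^\top n|\ge c_0>0$.
\end{enumerate}
\end{condition}

This condition is assumed throughout. To cover an arbitrary smooth kernel, take $H=H^{-s}(\mr^d)$ with $s$ large, $F(y)=\zeta(y)\delta_y$ for a cutoff $\zeta$, and $\Gamma(x,m)k=\langle k,\zeta G(x,\cdot,m)\rangle$. For bounded $D$ this also covers coefficients which are smooth functions of $\mu\in H^{-s}$.

We work on a filtered probability space with the usual conditions. Let $(\xi^i,W^i)$ be independent copies of a pair $(\xi,W)$, where $\xi\in\bar D$ is $\mc F_0$-measurable and $W$ is a Brownian motion. The equation of one particle is
\begin{align}
\rmd X_t=b(t,X_t,m_t)\rmd t+\sigma(t,X_t,m_t)\rmd W_t+\gamma(X_t,m_t)\rmd L_t+\Gamma(X_t,m_t)\rmd K_t,\qquad X_0=\xi.\label{eq:one}
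\end{align}
The processes $X,L$ are continuous and adapted, $X$ stays in $\bar D$, and $L$ is nondecreasing with $L_0=0$ and $1_{X\in D}\rmd L=0$. The system \eqref{eq:intro} consists of $N$ pairs $(X^i,L^i)$ which solve \eqref{eq:one} with data $(\xi^i,W^i)$ and
\begin{align}
m_t=\frac1N\sum_{j}F(X^j_t),\qquad K_t=\frac1N\sum_j\int_0^tF(X^j_s)\rmd L^j_s.\label{eq:ps}
\end{align}

\subsection{The McKean-Vlasov SDE}

A solution of the McKean-Vlasov SDE on $[0,T]$ is a solution of \eqref{eq:one} with $\E L_T<\infty$ and
\begin{align}
m_t=\E F(X_t),\qquad K_t=\E\int_0^tF(X_s)\rmd L_s.\label{eq:mv}
\end{align}
We write $\mu_t=\text{Law}(X_t)$ and $\ell_t=\E L_t$. Both are continuous in $t$.

Let $\mc P$ be the compact space of probability measures on $\bar D$, with the weak topology. If $D$ is unbounded, we use the one-point compactification of $\bar D$ and set $F(\infty)=0$. For a measure $\pi$ on $\partial D$ and $x\in\bar D$, put
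\begin{align*}
a_\mu\pi(x)=\int a_\mu(x,y)\pi(\rmd y),\qquad a_\mu(x,y)=n(x)\cdot\Gamma(x,\mu F)F(y).
\end{align*}

\begin{definition}
The set $\mc J$ of jammed laws consists of those $\mu\in\mc P$ for which some $\pi\in\mc P(\partial D)$ satisfies $\pi\le(a_\mu\pi)^-\mu$.
\end{definition}

Since $\mc P(\partial D)$ is compact and the inequality passes to weak limits, $\mc J$ is closed. Every jammed law satisfies $\mu(\partial D)\sup|a|\ge1$.

\subsection{The main results}

\begin{theorem}\label{thm:wp}
Assume $P(\xi\in\partial D)=0$. There are $T^*\in(0,\infty]$ and a strong solution of the McKean-Vlasov SDE on $[0,T^*)$ with the following properties.
\begin{enumerate}
\item[a)] Any solution on an interval $[0,T]$ with the same $(\xi,W)$ coincides with it on $[0,T]\cap[0,T^*)$.
\item[b)] We have $\mu_t(\partial D)=0$ for all $t<T^*$, and $\ell$ is $\frac12$-H\"older on compact subsets of $[0,T^*)$.
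\item[c)] If $T^*<\infty$, then every limit point of $\mu_t$ as $t\uparrow T^*$ belongs to $\mc J$, and
\begin{align}
\lim_{t\uparrow T^*}\frac{\ell_{T^*-}-\ell_t}{\sqrt{T^*-t}}=\infty.\label{eq:typeII}
\end{align}
\end{enumerate}
\end{theorem}

Denote by $(\bar X^i,\bar L^i)$ this solution with data $(\xi^i,W^i)$.

\begin{theorem}\label{thm:chaos}
Assume $P(\xi\in\partial D)=0$ and let $T<T^*$. There are a constant $C$ and stopping times $\tau_N\le T$ such that the particle system has a pathwise unique strong solution on $[0,\tau_N]$, and
\begin{align*}
P(\tau_N<T)+\frac1N\sum_{i=1}^N\E\sup_{t\le\tau_N}|X^i_t-\bar X^i_t|^2\le\frac CN\qquad\text{for all }N.
\end{align*}
\end{theorem}

If $D$ is bounded, the bound therefore holds on all of $[0,T]$, however the particles are continued after $\tau_N$. With Lemma \ref{lem:iid} it gives $\E\sup_{t\le\tau_N}|\mu^N_t(g)-\mu_t(g)|^2\le C_g/N$ for $g\in C^2_b$. This order is already attained at $t=0$, unless $g(\xi)$ is deterministic.

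\begin{theorem}\label{thm:mass}
Assume that $n(x)\cdot\Gamma(x,m)F(y)=a(x,y)$ is independent of $m$ for $x,y\in\partial D$. Define $M_*$ by \eqref{eq:Mstar}.
\begin{enumerate}
\item[a)] Every jammed law satisfies $\mu(\partial D)\ge M_*$. In particular, if $M_*>1$, then $T^*=\infty$ for every initial law which does not charge $\partial D$.
\item[b)] If $M_*<1$, then for every $T>0$ there is an initial density in $C_c^\infty(D)$ for which no solution exists on $[0,T]$.
\end{enumerate}
\end{theorem}

\begin{remark}
On the half-line with $G=-\alpha<0$ we get $M_*=1/\alpha$, the threshold of \cite{BHJ}. On $(0,1)$, if $a(0,0)=a(1,1)=0$, $a(0,1)=-\alpha<0$ and $a(1,0)=-\beta<0$, then $M_*=2/\sqrt{\alpha\beta}$. For symmetric $a$ we have $1/M_*=\max_\pi(\iint a\,\rmd\pi\rmd\pi)^-$. This follows from Jensen's inequality and from the fact that $a\pi$ is $\pi$-a.e.\ constant when $\pi$ minimizes the double integral.
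\end{remark}

The constraint of \cite{CDF} is critical, that is, $M_*=1$. Theorem \ref{thm:wp} still applies.

\begin{corollary}
Let $D$ be bounded, $b_0$ smooth, $\sigma>0$ and $P(\xi\in\partial D)=0$. Let $q$ be Lipschitz with $q(0)=\E\xi$. The equation
\begin{align*}
\rmd X=b_0(X)\rmd t+\sigma\rmd W+n(X)\rmd L+\rmd\Lambda,\qquad \Lambda\text{ deterministic},\qquad\E X_t=q(t),
\end{align*}
has a unique strong solution as long as $q(t)$ avoids the convex hulls of the level sets of $n|_{\partial D}$. For convex $D$ it suffices that $q(t)\in D$.
\end{corollary}

\begin{proof}
The constraint means $\rmd\Lambda=(\dot q-\E b_0(X))\rmd t-\E[n(X)\rmd L]$. So $a(x,y)=-n(x)\cdot n(y)\ge-1$. If $\pi\le(a\pi)^-\mu$, comparing total masses gives $\pi=\mu$ and $(a\pi)^-=1$ $\mu$-a.e. Thus $n$ is constant on the support of $\mu$. Now apply Theorem \ref{thm:wp}-(c).
\end{proof}

\begin{theorem}\label{thm:boundary}
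\begin{enumerate}
\item[a)] If $\text{Law}(\xi)\notin\mc J$, there is a strong solution on some interval $[0,T_0]$, $T_0>0$, with $\mu_t(\partial D)=0$ for $0<t\le T_0$.
\item[b)] On $D=(0,1)$, with $b=0$, $\sigma=1$ and $\gamma=n$, there is a kernel with $a\ge0$, hence $\mc J=\emptyset$, for which two strong solutions with different laws start from $\frac12(\delta_0+\delta_1)$.
\end{enumerate}
\end{theorem}

Thus the uniqueness in law which the completely-$\mc S$ condition gives in finite dimensions \cite{TW} fails in the mean-field setting when the initial law charges the boundary.

\section{The proof}\label{sec:proof}

\subsection{The strategy}

We first prove stability and existence while the boundary layer has small mass. We then show that, for the McKean-Vlasov SDE, this restriction is not reached before $T^*$. Constants $C$ depend only on $D$, $F$ and the coefficients, unless stated otherwise.

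The two equations are treated together. In the \emph{particle case}, $\Av$ is the average over $i\le N$, and we omit the index. In the \emph{McKean-Vlasov case}, $\Av=\E$, and the processes $m,K$, their controls and all stopping times are deterministic. Then \eqref{eq:ps} and \eqref{eq:mv} both read
\begin{align}
m=\Av F(X),\qquad K=\Av\int_0^\cdot F(X)\rmd L.\label{eq:closure}
\end{align}

We replace $\gamma$ by $\gamma+(1-\gamma\cdot n)n$, so that $\gamma\cdot n=1$ on $\{|\phi|\le r_0\}$. We also modify $b,\sigma,\Gamma$ outside $\bar D$, so that they vanish on $\{\phi\le-r_0/2\}$. Neither change affects the equations.

An \emph{input} is a pair of continuous adapted $H$-valued processes $(m,K)$, where $m$ is a semimartingale with bounded $m_0$, and $K$ has finite variation with $K_0=0$. A \emph{control} for it is a continuous adapted increasing process $A$ with $A_0=0$ and
\begin{align*}
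\rmd t+\rmd|K|+\rmd|m^{\rm fv}|+\rmd[m]\le\rmd A.
\end{align*}
Here $|K|$ in a differential denotes total variation, $m^{\rm fv}$ is the finite variation part and $[m]$ is the scalar quadratic variation.

A \emph{driven path} is a pair $(X,L)$ as in \eqref{eq:one}, with $\xi\in\bar D$ and $1_{X\in D}\rmd L=0$, except that we only require $\phi(X)\ge-r_0$. For $g$ with bounded first and second derivatives, It\^o's formula gives
\begin{align}
g(X_t)=g(\xi)+I^g_t+\int_0^t\nabla g\,\gamma\,\rmd L+\int_0^t\nabla g\,\Gamma\,\rmd K,\label{eq:ito}
\end{align}
where $\rmd I^g=(\nabla g\,b+\frac12D^2g:\sigma\sigma^\top)\rmd t+\nabla g\,\sigma\rmd W$. Taking $g=F$ shows that $C(t+\Av L_t)$ is a control for an input satisfying \eqref{eq:closure}.

If $X$ stays in $\bar D$, then \eqref{eq:ito} with $g=\phi$ and Skorokhod's lemma give
\begin{align}
L_t-L_s=\sup_{s\le r\le t}\Big(\phi(X_s)+I^\phi_r-I^\phi_s+\int_s^rn\cdot\Gamma\rmd K\Big)^-.\label{eq:skor}
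\end{align}
Consequently, every McKean-Vlasov solution satisfies, for $0\le t-s\le1$,
\begin{align}
\|L_t-L_s\|_{L^2}+\Big\|\sup_{s\le r\le t}|X_r-X_s|\Big\|_{L^2}+\sup_{s\le r\le t}|m_r-m_s|\le C\big(\sqrt{t-s}+\ell_t-\ell_s\big).\label{eq:osc}
\end{align}

\subsection{Uniqueness and stability}

Let $(X,L)$ and $(X',L')$ be driven paths with the same $W$ and with $\xi-\xi'$ bounded. Let their inputs $(m,K)$ and $(m',K')$ have a common control $A$. Primes on coefficients indicate evaluation at $(X',m')$. Set
\begin{align*}
U_t=\sup_{s\le t}|K_s-K'_s|,\qquad\Delta=|X-X'|+|m-m'|+U,\qquad\varrho_t=\sup_{s\le t}\big(\phi(X_s)^-+\phi(X'_s)^-\big).
\end{align*}

\begin{lemma}\label{lem:one}
For every stopping time $\vartheta$ with $A_\vartheta$ bounded,
\begin{align*}
\E\sup_{t\le\vartheta}|X_t-X'_t|^2\le C\E\Big[|\xi-\xi'|^2+U_\vartheta^2+\int_0^\vartheta\Delta^2\rmd A+\int_0^\vartheta\big(U^2+|m-m'|^2+\varrho\big)\rmd(L+L')\Big].
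\end{align*}
The constant does not depend on the bound on $A_\vartheta$.
\end{lemma}

\begin{proof}
For a continuous semimartingale $\Theta$, write $\rmd\Theta=O(f)$ if $\rmd|\Theta^{\rm fv}|\le Cf\,\rmd(A+L+L')$ and $\rmd[\Theta]\le Cf^2\rmd A$. By It\^o's formula, $n=n(X)$, $\gamma=\gamma(X,m)$ and $\Gamma=\Gamma(X,m)$ have differentials $O(1)$. Put
\begin{align*}
Z=X-X'-\Gamma(K-K'),\qquad z=n\cdot Z,\qquad Y=Z-z\gamma.
\end{align*}
Then $|Z|\le C\Delta$, and the term $\Gamma\rmd(K-K')$ cancels in the differential of $Z$:
\begin{align*}
\rmd Z&=\gamma\rmd L-\gamma'\rmd L'+(b-b')\rmd t+(\sigma-\sigma')\rmd W+(\Gamma-\Gamma')\rmd K'-(\rmd\Gamma)(K-K')\\
&=\gamma\,\rmd(L-L')+O(\Delta).
\end{align*}
We have $n\cdot\gamma=1$ on the support of $\rmd L$, and $|n\cdot\gamma-1|\le C\Delta$ on that of $\rmd L'$. The product rule therefore gives
\begin{align}
\rmd z=\rmd L-\rmd L'+O(\Delta),\qquad\rmd Y=O(\Delta).\label{eq:zY}
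\end{align}
Let $C_1=\|n\|_\infty\|\Gamma\|_\infty$. By Taylor's formula, $|z-\phi(X)+\phi(X')|\le C_1U+C\Delta^2$. Hence
\begin{align}
\big((z-C_1U)^+\big)\rmd L\le(\varrho+C\Delta^2)\rmd L,\qquad\big((-z-C_1U)^+\big)\rmd L'\le(\varrho+C\Delta^2)\rmd L'.\label{eq:sign}
\end{align}
Define
\begin{align*}
V=|Y|^2+\big((z-C_1U)^+\big)^2+\big((-z-C_1U)^+\big)^2.
\end{align*}
It satisfies $V\le C\Delta^2$ and $|X-X'|^2\le C(V+U^2)$. We apply It\^o's formula to $V$ and use \eqref{eq:zY} and \eqref{eq:sign}. The terms in $\rmd U$, and the two local time terms not covered by \eqref{eq:sign}, are nonpositive. We obtain
\begin{align*}
\rmd V\le C\Delta^2\rmd A+C\big(V+U^2+|m-m'|^2+\varrho\big)\rmd(L+L')+\rmd M,
\end{align*}
where $M$, the local martingale part of $V$, satisfies $\rmd[M]\le CV\Delta^2\rmd A$.

Let $w=\exp(-\lambda\phi(X)-\lambda\phi(X'))$, which is bounded above and away from zero. By \eqref{eq:ito}, $\rmd w$ equals $-\lambda w\,\rmd(L+L')$ plus a term whose variation and bracket are bounded by $C_\lambda\rmd A$. Fix $\lambda$ larger than the constant in front of $V\rmd(L+L')$ above. Then
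\begin{align*}
\rmd(wV)\le C\Delta^2\rmd A+C\big(U^2+|m-m'|^2+\varrho\big)\rmd(L+L')+\rmd\tilde M,\qquad\rmd[\tilde M]\le CV\Delta^2\rmd A.
\end{align*}
By the Burkholder-Davis-Gundy and Young inequalities, $\E\sup|\tilde M|\le\eta\E\sup V+C_\eta\E\int\Delta^2\rmd A$ for any $\eta>0$. After localization, we absorb the first term on the left.
\end{proof}

Fix a smooth function $\chi$ with $\chi(r)=r$ for $r\le0$ and $\chi(r)=0$ for $r\ge1$. For $\eps\in(0,1]$, put $\psi=\eps\chi(\phi/\eps)$ and $\Psi=\psi F$. For $g=\psi$ and $g=\Psi$ we have, with $C$ independent of $\eps$,
\begin{align}
|\nabla g(x)|\le C1_{\phi(x)<\eps},\qquad|g(x)-g(x')|\le C|x-x'|\big(1_{\phi(x)<\eps}+1_{\phi(x')<\eps}\big).\label{eq:layer}
\end{align}
Below, $\theta\in(0,1)$ is a constant which depends only on $D$, $F$ and the coefficients. It satisfies $\theta\sup|a|\le1$ and the two smallness conditions in the next two proofs.

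In the particle case we now take $N$ pairs of driven paths, with the same two inputs for every $i$. In both cases $\xi=\xi'$. Let $e=|m-\Av F(X)|+|K-\Av\int F(X)\rmd L|$ be the defect in \eqref{eq:closure}, and define $e'$ in the same way. Set $B=A+\Av(L+L')$.

\begin{proposition}\label{prop:stab}
Let $\tau$ be a stopping time with $B_\tau\le R$ and $L_\tau,L'_\tau\in L^2$. Assume that $\Av1_{\phi(X_t)<\eps}\le\theta$ and $\Av1_{\phi(X'_t)<\eps}\le\theta$ for $t<\tau$. Then
\begin{align*}
\E\Big[\Av\sup_{t\le\tau}|X_t-X'_t|^2+\sup_{t\le\tau}|m_t-m'_t|^2+U_\tau^2+\Big(\Av\sup_{t\le\tau}|L_t-L'_t|\Big)^2\Big]\le C_{\eps,R}\,\E\mc E,
\end{align*}
where $\mc E=\sup_{t\le\tau}(e_t+e'_t)^2+\Av[\varrho_\tau(L_\tau+L'_\tau)]$. The constant does not depend on $N$.
\end{proposition}

\begin{proof}
Let $S_t=\Av\sup_{s\le t}|X_s-X'_s|^2+\sup_{s\le t}|m_s-m'_s|^2+U_t^2$. By the assumptions, $\E S_\tau<\infty$. Let $\vartheta\le\tau$ be a stopping time. We average Lemma \ref{lem:one} and use $|m-m'|\le C\Av|X-X'|+e+e'$ to get
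\begin{align}
\E S_\vartheta\le C\E\Big[U_\vartheta^2+\int_0^\vartheta S\rmd B+\mc E\Big].\label{eq:S}
\end{align}

It remains to bound $U$. On the support of $\rmd L$ we have $\nabla\Psi\gamma=F+\phi\nabla F\gamma$. Put $Q=\nabla\Psi(X)\Gamma(X,m)$. Subtract the formulas \eqref{eq:ito} for $\Psi(X)$ and $\Psi(X')$, and integrate $Q\rmd(K-K')$ by parts. This gives
\begin{align}
\int_0^tF(X)\rmd L-\int_0^tF(X')\rmd L'=\Psi(X_t)-\Psi(X'_t)-Q_t(K_t-K'_t)+\Xi_t+r_t,\label{eq:parts}
\end{align}
where $|r_t|\le C\varrho_t(L_t+L'_t)$ and
\begin{align*}
\rmd\Xi=-\rmd(I^\Psi-I'^{\Psi})+(\rmd Q)(K-K')-(Q-Q')\rmd K'.
\end{align*}
We have $\rmd|\Xi^{\rm fv}|\le C_\eps(\Delta\rmd A+U\rmd L)$ and $\rmd[\Xi]\le C_\eps\Delta^2\rmd A$. Since $\Av\Delta^2\le3S$ and $B_\tau\le R$, the Cauchy-Schwarz and Doob inequalities yield
\begin{align}
\E\Big(\Av\sup_{t\le\vartheta}|\Xi_t|\Big)^2\le C_{\eps,R}\,\E\int_0^\vartheta S\rmd B.\label{eq:Xi}
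\end{align}
By \eqref{eq:layer}, for $t<\tau$,
\begin{align*}
\Av|\Psi(X_t)-\Psi(X'_t)|+\Av|Q_t(K_t-K'_t)|\le C\sqrt{\theta S_t},
\end{align*}
with $C$ independent of $\eps$ and $R$. Moreover $(\Av\sup_{t\le\tau}|r_t|)^2\le CR\,\mc E$, because $\varrho$ is bounded. The average of the left side of \eqref{eq:parts} differs from $K_t-K'_t$ by at most $e_t+e'_t$. Inserting the resulting bound for $U_\vartheta$ in \eqref{eq:S}, we find
\begin{align*}
\E S_\vartheta\le C_2\theta\,\E S_\vartheta+C_{\eps,R}\,\E\Big[\int_0^\vartheta S\rmd B+\mc E\Big],
\end{align*}
where $C_2$ is independent of $\eps$ and $R$. We require $C_2\theta\le\frac12$.

Take $\vartheta_u=\tau\wedge\inf\{t:B_t\ge u\}$. Then $\int_0^{\vartheta_u}S\rmd B\le\int_0^uS_{\vartheta_v}\rmd v$ and $\vartheta_R=\tau$. Gronwall's lemma in $u$ gives $\E S_\tau\le C_{\eps,R}\E\mc E$.

Finally, the computation leading to \eqref{eq:parts}, with $\phi$ in place of $\Psi$, gives
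\begin{align*}
L-L'=\phi(X)-\phi(X')-n\cdot\Gamma(K-K')+\tilde\Xi,
\end{align*}
where $\tilde\Xi$ also satisfies \eqref{eq:Xi}. This proves the bound on $L-L'$.
\end{proof}

\subsection{Local existence}

Fix a smooth nonincreasing function $h$, equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. Put $h_\eps=h(\phi/\eps)$. Given parameters $(\eps,R,T)$, define the continuous nondecreasing process
\begin{align*}
\Phi_t=\max\Big\{\frac tT,\ \frac{\Av L_t}R,\ \frac2\theta\sup_{s\le t}\Av h_\eps(X_s)\Big\}.
\end{align*}
While $\Phi_t\le2$, the layer condition of Proposition \ref{prop:stab} holds.

\begin{proposition}\label{prop:local}
In both cases there is a strong solution of \eqref{eq:one}, \eqref{eq:closure} on $[0,\tau]$, where $\tau=\inf\{t:\Phi_t\ge1\}$. Any solution on an interval $[0,\tau']$ coincides with it on $[0,\tau\wedge\tau']$.
\end{proposition}

\begin{proof}
In this proof the constants, except $C_3$ and those multiplying $v$, may depend on $\eps,R,T$.

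\textbf{Uniqueness}. Apply Proposition \ref{prop:stab}, with $\mc E=0$, up to $\tau\wedge\tau'\wedge\inf\{t:\Phi'_t\ge2\}$. The square integrability of the local times follows from $L^i\le N\Av L$ in the particle case, and from \eqref{eq:osc} in the other case. The solutions agree up to this time, so the last stopping time plays no role.

\textbf{Penalization}. For $\delta\in(0,1]$, solve \eqref{eq:one}, \eqref{eq:closure} with $\rmd L=\delta^{-1}\phi(X)^-\rmd t$ in place of the reflection. This is an SDE, or a McKean-Vlasov SDE, with bounded Lipschitz coefficients. It has a unique global strong solution $(X^\delta,L^\delta)$. It is a driven path, because $\rmd\phi(X^\delta)=\rmd L^\delta\ge0$ when $-r_0\le\phi(X^\delta)<-r_0/2$. Let $\tau^\delta=\inf\{t:\Phi^\delta_t\ge2\}\le2T$. We claim that
\begin{align}
\Big\|\sup_{t\le\tau^\delta}\phi(X^\delta_t)^-\Big\|_{L^2}\le C\delta^{1/4},\qquad\|L^\delta_{\tau^\delta}\|_{L^2}\le C.\label{eq:pen}
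\end{align}

Drop the superscript, assume $\tau^\delta>0$, and extend all processes as constants to negative times. Let $\beta$ be the sum of the moduli of continuity at scale $\delta$, on $[0,2T]$, of $I^{\rm id}$, $I^\phi$ and $I^\psi$. Kolmogorov's criterion gives $\|\beta\|_{L^2}\le C\delta^{1/4}$. Put
\begin{align*}
v=\sup_{t\le\tau^\delta}\Av[L_t-L_{t-\delta}],\qquad Y=\phi(X)-L.
\end{align*}
By \eqref{eq:ito}, the modulus of continuity of $Y$ at scale $\delta$ on $[0,\tau^\delta]$ is at most $\beta':=\beta+Cv$.

We have $\dot L=\delta^{-1}(Y+L)^-$, also at negative times. If $L_t-L_{t-\delta}>\beta'$, then $Y_t+L_t>Y_{t-\delta}+L_{t-\delta}$, and so $\dot L_t\le\dot L_{t-\delta}$. Hence $L_t-L_{t-\delta}\le\beta'$ for all $t\le\tau^\delta$.

This has two consequences. First, $|X_t-X_s|\le C\beta'$ for $|t-s|\le\delta$. Second, the mean of $\phi(X)^-$ over $[t-\delta,t]$ is at most $\beta'$, so $\phi(X_t)^-\le3\beta'$.

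Now \eqref{eq:ito} with $g=\psi$ reads
\begin{align*}
L_t-L_s=\psi(X_t)-\psi(X_s)-(I^\psi_t-I^\psi_s)-\int_s^t\nabla\psi\,\Gamma\rmd K.
\end{align*}
Averaging and using \eqref{eq:layer}, we get $v\le C\Av\beta+C_3\theta v$, with $C_3$ independent of $\eps,R,T$. We require $C_3\theta\le\frac12$. Then $v\le C\Av\beta$, which proves the first bound in \eqref{eq:pen}. The second follows from $L_t\le\sup_{s\le t}Y_s^-\le\sup_{s\le2T}|I^\phi_s|+CR$.

\textbf{Passage to the limit}. Take $\delta=2^{-k}$ and index the approximations by $k$. Apply Proposition \ref{prop:stab} to consecutive approximations on $[0,\tau^k\wedge\tau^{k+1}]$. The defects vanish, and $\E\mc E\le C2^{-k/4}$ by \eqref{eq:pen}. Hence the uniform distances on these intervals between consecutive values of $(X,L,m,K,\Phi)$ are summable, in $L^1$ and almost surely.

On $\{\Phi_0<1\}$, choose $k$ such that the tail of this series for $\Phi$ is less than $\frac14$. Let $s=\inf\{t:\Phi^k_t\ge\frac32\}$. By induction, for every $j\ge k$ we have $\tau^j>s$ and $|\Phi^j-\Phi^k|<\frac14$ on $[0,s]$. The approximations therefore converge uniformly on $[0,s]$, and the limit has $\Phi_s\ge\frac54$. So the limit is defined, and adapted, up to its own time $\tau$.

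By \eqref{eq:pen} the limit takes values in $\bar D$. The stochastic integrals converge in probability. The Stieltjes integrals converge, because integrands and integrators converge uniformly and the variations are bounded. This applies also to the identity $\int\phi(X)^+\rmd L=0$. In the McKean-Vlasov case, \eqref{eq:pen} gives the uniform integrability needed in \eqref{eq:closure}. The limit is thus a solution.
\end{proof}

\subsection{H\"older estimates and boundary mass}

In this subsection, solutions are McKean-Vlasov solutions with arbitrary initial law.

\begin{lemma}\label{lem:holder}
Let $\mu\in\mc P\setminus\mc J$. There are a neighbourhood $\mc U$ of $\mu$ and constants $C_\mu,t_\mu>0$ such that every solution satisfies
\begin{align*}
\ell_t-\ell_s\le C_\mu\sqrt{t-s}\qquad\text{whenever }\mu_s\in\mc U\text{ and }0\le t-s\le t_\mu.
\end{align*}
\end{lemma}

\begin{proof}
Suppose not. Then there are solutions, whose dependence on $k$ we omit, and times $s_k<t_k\le s_k+k^{-4}$ such that
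\begin{align*}
\mu_{s_k}\to\mu,\qquad\lambda_k:=\ell_{t_k}-\ell_{s_k}\ge k\sqrt{t_k-s_k}.
\end{align*}
Decreasing $t_k$ if necessary, we may also assume $\lambda_k\le1/k$.

We use $\ell$ as a clock. For $u\in[0,1]$, let $t_k(u)$ be the first time after $s_k$ at which $\ell-\ell_{s_k}=u\lambda_k$. Define measures on $\partial D$ by
\begin{align*}
\pi^k_u(g)=\lambda_k^{-1}\E\int_{s_k}^{t_k(u)}g(X)\rmd L.
\end{align*}
They increase with $u$ and have mass $u$. By the Arzel\`a-Ascoli theorem, along a subsequence $\pi^k_u\to\pi_u$ weakly, uniformly in $u$. For $r\in[s_k,t_k]$ we have $K_r-K_{s_k}=\lambda_k\pi^k_vF$, where $v=(\ell_r-\ell_{s_k})/\lambda_k$.

Let $u<u'$. In \eqref{eq:skor} on $[t_k(u),t_k(u')]$, discard the nonnegative initial term and freeze $n\cdot\Gamma$ at time $s_k$. By \eqref{eq:osc},
\begin{align*}
\lambda_k^{-1}\big(L_{t_k(u')}-L_{t_k(u)}\big)\le\sup_{u\le v\le u'}\big(a_{\mu_{s_k}}(\pi^k_v-\pi^k_u)(X_{s_k})\big)^-+\eta_k,
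\end{align*}
where $\|\eta_k\|_{L^2}\le C(\sqrt{t_k-s_k}/\lambda_k+\lambda_k)\to0$.

Multiply by $g(X_{s_k})$, where $g\ge0$ is Lipschitz with compact support, and take expectations. By \eqref{eq:osc} and the Cauchy-Schwarz inequality, the left side becomes $(\pi^k_{u'}-\pi^k_u)(g)+O(\lambda_k)$. On the right, the supremum converges uniformly as a function of $x$. Hence
\begin{align}
(\pi_{u'}-\pi_u)(g)\le\int g\sup_{u\le v\le u'}\big(a_\mu(\pi_v-\pi_u)\big)^-\rmd\mu.\label{eq:fluid}
\end{align}

For each $f\in C(\partial D)$, the map $u\mapsto\pi_u(f)$ is Lipschitz. Choose $u\in(0,1)$ at which it is differentiable for all $f$ in a countable dense set. The probability measures $(\pi_v-\pi_u)/(v-u)$ then converge weakly, as $v\downarrow u$, to some $\pi\in\mc P(\partial D)$. Divide \eqref{eq:fluid} by $u'-u$ and let $u'\downarrow u$. Dominated convergence gives $\pi(g)\le\int g\,(a_\mu\pi)^-\rmd\mu$ for every $g$ as above. Thus $\mu\in\mc J$, a contradiction.
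\end{proof}

\begin{lemma}\label{lem:nomass}
If a solution on $[0,T]$, $T>0$, satisfies $\liminf_{s\uparrow T}(\ell_T-\ell_s)/\sqrt{T-s}<\infty$, then $\mu_T(\partial D)=0$.
\end{lemma}

\begin{proof}
Let $s\uparrow T$ along a sequence on which the ratio is bounded. Put
\begin{align*}
E=\{\phi(X_T)=0\},\qquad E_s=\{\phi(X_s)\le(T-s)^{1/4}\}\in\mc F_s.
\end{align*}
By \eqref{eq:osc} and the continuity of $X$, $P(E\triangle E_s)\to0$. On $E$, formula \eqref{eq:ito} gives $I^\phi_T-I^\phi_s\le C(\ell_T-\ell_s)\le c\sqrt{T-s}$, for a constant $c$. Let
\begin{align*}
\mc G_s=(T-s)^{-1/2}\int_s^Tn(X_s)\cdot\sigma(r,X_s,m_s)\rmd W_r.
\end{align*}
By \eqref{eq:osc}, $\mc G_s-(I^\phi_T-I^\phi_s)/\sqrt{T-s}\to0$ in $L^2$. Therefore $P(E_s\cap\{\mc G_s>c+1\})\to0$.

Given $\mc F_s$, the variable $\mc G_s$ is a centred Gaussian. For $s$ close to $T$, its variance on $E_s$ is at least $c_0^2/4$. Hence $P(E_s\cap\{\mc G_s>c+1\})\ge pP(E_s)$ for a fixed $p>0$. It follows that $P(E)=0$.
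\end{proof}

Together, the two lemmas show that every solution satisfies
\begin{align}
\mu_t\notin\mc J\quad\Longrightarrow\quad\mu_t(\partial D)=0\qquad(t>0).\label{eq:dich}
\end{align}

\begin{proof}[Proof of Theorem \ref{thm:wp}]
Call $T\ge0$ regular if there is a solution on $[0,T]$ with $\mu_t(\partial D)=0$ for all $t\le T$. The time $0$ is regular.

Let $T$ be regular. The continuous functions $t\mapsto\E h_\eps(X_t)$ decrease to zero as $\eps\downarrow0$. By Dini's theorem we can choose parameters
\begin{align}
\big(\eps,\ 4(\ell_T+1),\ 4(T+1)\big)\quad\text{for which}\quad\Phi_T\le\tfrac14.\label{eq:param}
\end{align}
The strong solution of Proposition \ref{prop:local} agrees with the given one on $[0,\tau\wedge T]$, so $\tau>T$. On $[0,\tau]$ we have $\mu_t(\partial D)\le\theta/2$, hence $\mu_t\notin\mc J$. By \eqref{eq:dich}, $\tau$ is regular.

The regular times therefore form an interval $[0,T^*)$ with $T^*>0$. Part (a) follows from Proposition \ref{prop:local}. The H\"older bound in (b) follows from Lemma \ref{lem:holder} and the compactness of $\{\mu_t:t\le T\}$.

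Assume $T^*<\infty$. If $\ell_{T^*-}=\infty$, then \eqref{eq:typeII} is trivial. Otherwise $L_{T^*-}<\infty$ almost surely, and the solution extends continuously to $[0,T^*]$. Since $T^*$ is not regular, $\mu_{T^*}(\partial D)>0$. Lemma \ref{lem:nomass} then gives \eqref{eq:typeII}.

Finally, suppose $\mu_{s_k}\to\mu\notin\mc J$ for some $s_k\uparrow T^*$. Lemma \ref{lem:holder} gives $\ell_{T^*-}-\ell_{s_k}\le C_\mu\sqrt{T^*-s_k}$ for large $k$. This contradicts \eqref{eq:typeII}.
\end{proof}

\subsection{Convergence of the particle system}

\begin{proof}[Proof of Theorem \ref{thm:chaos}]
Constants may now depend on $T$ and on the McKean-Vlasov solution. Use the parameters \eqref{eq:param}, and write $\Phi^\infty\le\frac14$ for the corresponding deterministic function on $[0,T]$. Let $(X^i,L^i)$ be the particle solution of Proposition \ref{prop:local}, with its process $\Phi$.

The pairs $(\bar X^i,\bar L^i)$ are independent and identically distributed, since the construction expresses them as one function of $(\xi^i,W^i)$. They are driven paths with a common deterministic input. Let $\bar e$ be their defect and $\bar\Phi$ their process, both computed with the empirical average. By \eqref{eq:ito} and \eqref{eq:osc}, Lemma \ref{lem:iid} applies to $F(\bar X)$, $\int F(\bar X)\rmd\bar L$, $h_\eps(\bar X)$ and $\bar L$. It gives
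\begin{align*}
\E\sup_{t\le T}\big(\bar e_t^2+|\bar\Phi_t-\Phi^\infty_t|^2\big)\le C/N.
\end{align*}

Let $\tau_N=T\wedge\inf\{t:\Phi_t\vee\bar\Phi_t\ge1\}$. Apply Proposition \ref{prop:stab} to the two families, with the control $C(t+\Av L_t+\ell_t)$. Here $\varrho=0$ and $e=0$, so $\E\mc E\le C/N$. We obtain the claimed bound on $X^i-\bar X^i$, and also $\E\sup_{t\le\tau_N}|\Phi_t-\bar\Phi_t|^2\le C/N$.

On $\{\tau_N<T\}$, one of $\Phi$ and $\bar\Phi$ exceeds $\Phi^\infty$ by at least $\frac34$ at time $\tau_N$. Chebyshev's inequality gives $P(\tau_N<T)\le C/N$.
\end{proof}

\subsection{The critical mass}

\begin{proof}[Proof of Theorem \ref{thm:mass}]
Write $M(\pi)=\int\rmd\pi/(a\pi)^-$. It is unchanged when $\pi$ is multiplied by a positive constant. If $\pi\le(a\pi)^-\mu$, then $M(\pi)\le\mu(\partial D)$. Together with Theorem \ref{thm:wp}, this proves (a).

For (b), fix $\pi$ with $M(\pi)<1$. The proof adapts the duality behind the necessity of the completely-$\mc S$ condition \cite{RW}.

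\textbf{Reduction to finite support}. Let $\Sigma_r=\{x\in\partial D:a\pi(x)\le-r\}$. As $r\downarrow0$,
\begin{align*}
\pi(\Sigma_r^c)\le r\int_{\Sigma_r^c}\frac{\rmd\pi}{(a\pi)^-}=o(r).
\end{align*}
So the restriction $\pi_r$ of $\pi$ to $\Sigma_r$ satisfies $-a\pi_r\ge(1-o(1))(a\pi)^-$ on $\Sigma_r$. For small $r$ we get $M(\pi_r)<1$, and $a\pi_r\le-r/2$ on the compact set $\Sigma_r$. The functional $M$ is weakly continuous at $\pi_r$ among measures on $\Sigma_r$.

We may thus assume $\pi=\sum_jp_j\delta_{y_j}$, with distinct $y_j$ and $p_j>0$. Put $a_{ij}=a(y_i,y_j)$ and $q_i=p_i/(a\pi(y_i))^-$. Then $\sum q_i<1$, and the matrix $R=\text{diag}(1/q_i)+(a_{ij})$ satisfies $Rp=0$.

\textbf{A dual vector}. Let $I$ be a minimal index set for which some nonzero $p'\in[0,\infty)^I$ satisfies $R_{II}p'\le0$. By minimality, all entries of $p'$ are positive.

There is no $u\ge0$ with $R_{II}u>0$. Otherwise take the largest $t$ with $p'-tu\ge0$. This vector satisfies $R_{II}(p'-tu)<0$, so it is nonzero, and it has smaller support than $p'$.

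By Ville's theorem of the alternative, there is a nonzero $v\ge0$ with $v^\top R_{II}\le0$. From now on, indices range over the support of $v$. Put $\hat q_j=q_j/\sum_iq_i>q_j$ and $f_j=v_j/\hat q_j>0$. For some $\kappa>0$ and every $j$,
\begin{align}
f_j+\sum_i\hat q_if_ia_{ij}\le\frac{v_j}{\hat q_j}-\frac{v_j}{q_j}\le-\kappa.\label{eq:dual}
\end{align}

\textbf{Breakdown}. For small $\eta>0$, let $\xi$ have a density in $C^\infty_c(D)$ which gives mass $\hat q_j$ to the ball of radius $\eta$ around $y_j$. Let $\iota$ be the index of the ball containing $\xi$. Consider any solution on $[0,t]$, $t\le1$. Set
\begin{align*}
\ell^j_t=\E[L_t1_{\iota=j}],\qquad\Lambda=\eta+\sqrt t+\ell_t.
\end{align*}
The constants below do not depend on $\eta$, $t$ or the solution. By \eqref{eq:osc}, both $L_t$ and $\sup_{s\le t}|X_s-y_\iota|$ have $L^2$ norm at most $C\Lambda$. Therefore
\begin{align*}
\E\Big[f_\iota\int_0^tn\cdot\Gamma\rmd K\Big]=\sum_i\hat q_if_i\,\E\int_0^ta(y_i,X)\rmd L+O(\Lambda^2)=\sum_{i,j}\hat q_if_ia_{ij}\ell^j_t+O(\Lambda^2).
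\end{align*}
Now \eqref{eq:ito} and \eqref{eq:dual} give
\begin{align*}
0\le\E[f_\iota\phi(X_t)]\le C(\eta+t+\ell_t^2)-\kappa\ell_t.
\end{align*}
The same holds at all earlier times. Since $\ell$ is continuous and $\ell_0=0$, we deduce $\ell_t\le C(\eta+t)$ whenever $\eta+t$ is small enough.

On the other hand, $0\le\phi(X_t)\le\eta+I^\phi_t+L_t+C\ell_t$. Hence $\E(I^\phi_t)^-\le C(\eta+t)$. The variable $I^\phi_t$ is within $C\sqrt t\Lambda\le C(\eta+t)$, in $L^2$, of $\int_0^tn(y_\iota)\cdot\sigma(s,y_\iota,m_s)\rmd W_s$. Given $\iota$, this integral is a centred Gaussian with variance at least $c_0^2t$. We conclude that
\begin{align*}
c_0\sqrt{t/2\pi}\le C(\eta+t).
\end{align*}
This is false for $t=C'\eta^2$, if $C'$ is large and then $\eta$ is small. So there is no solution on $[0,C'\eta^2]$.
\end{proof}

\subsection{Initial mass on the boundary}

We use the following consequence of Lemma \ref{lem:one} and Gronwall's lemma. Consider solutions of \eqref{eq:one} in $\bar D$, with the same $W$ and with deterministic inputs of uniformly bounded variation. Assume that the inputs and the initial values converge uniformly. Then the processes $X$ converge in $L^2(\Omega;C([0,T]))$. By \eqref{eq:ito} with $g=\phi$, the local times converge uniformly in probability. They are bounded in $L^2$ by \eqref{eq:skor}. The limit therefore solves \eqref{eq:one}, and the expectations in \eqref{eq:mv} converge.

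\begin{proof}[Proof of Theorem \ref{thm:boundary}-(a)]
Let $\mu=\text{Law}(\xi)$ and $\xi_k=\xi+k^{-1}n(\xi)1_{\xi\in\partial D}$. For large $k$, Theorem \ref{thm:wp} gives a solution from $\xi_k$, with lifetime $T^*_k$.

Lemma \ref{lem:holder} with $s=0$ gives $\ell^k_t\le C_\mu\sqrt t$ for $t<T_k^*\wedge t_\mu$. By \eqref{eq:osc}, there is $T_0\in(0,t_\mu)$ such that, for all large $k$, the law $\mu^k_t$ stays in a fixed compact subset of $\mc U\setminus\mc J$ for $t\le T_0$, $t<T_k^*$. Theorem \ref{thm:wp}-(c) then gives $T^*_k>T_0$. By Lemma \ref{lem:holder}, the functions $\ell^k$ are uniformly $\frac12$-H\"older on $[0,T_0]$.

The inputs $(m^k,K^k)$ are thus equicontinuous and have uniformly bounded variation. Their values lie in a compact set, because the range of $F$ is compact. A subsequence converges uniformly, and the observation above gives a strong solution from $\xi$. It does not charge $\partial D$ at positive times, by \eqref{eq:dich}.
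\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:boundary}-(b)]
Choose $\phi$ nondecreasing on $[0,\frac12]$ and symmetric about $\frac12$. Let $g\ge0$ be smooth and bounded, equal to $1$ on $[0,\frac14]$ and to $0$ on $[\frac12,1]$. Take $H=\mr^2$, $F(0)=(1,0)$ and $F(1)=(0,1)$. Then $K=(\ell^0,\ell^1)$ consists of the mean local times at the two endpoints. For $\alpha\ge1$, let
\begin{align*}
\Gamma(x)\rmd K=\alpha g(x)\rmd\ell^1-\alpha g(1-x)\rmd\ell^0.
\end{align*}
Then $a\ge0$: local time at one endpoint pushes particles away from the other endpoint.

Let $\xi$ have law $\frac12(\delta_0+\delta_1)$. For a given pair $K=(\ell^0,\ell^1)$ of continuous nondecreasing functions, equation \eqref{eq:one} has a unique strong solution. This follows by Picard iteration, since the Skorokhod map of an interval is Lipschitz. Let $\Theta(K)=(\Theta^0,\Theta^1)$ be the pair of its mean local times.

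Since $n\cdot\Gamma\rmd K\ge0$, formula \eqref{eq:skor} gives $\|L_t-L_s\|_{L^2}\le C_0\sqrt{t-s}$ for $t-s\le1$. Here $C_0\ge1$ does not depend on $K$ or $\alpha$. For $T_0\le1$, let $\mc C$ be the set of nondecreasing pairs on $[0,T_0]$ which vanish at $0$, have $\frac12$-H\"older constants at most $C_0$, and satisfy
\begin{align*}
\ell^0_t\ge\frac{\sqrt t}4,\qquad\ell^1_t\le\frac{\sqrt t}{8\alpha}.
\end{align*}
This set is nonempty, convex and compact. The map $\Theta$ is continuous on it, by the observation at the beginning of this subsection.

For $K\in\mc C$, outside an event of probability at most $C_\alpha t$, the particle stays within $\frac14$ of $\xi$ up to time $t$. In that case
\begin{align*}
L_t=\sup_{s\le t}(-W_s-\alpha\ell^1_s)\ \text{ if }\xi=0,\qquad L_t=\sup_{s\le t}(W_s-\alpha\ell^0_s)\ \text{ if }\xi=1.
\end{align*}
The Cauchy-Schwarz inequality and Brownian scaling give
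\begin{align*}
\Theta^0_t\ge\frac12\Big(\sqrt{\frac2\pi}-\frac18\Big)\sqrt t-C_\alpha t,\qquad\Theta^1_t\le\frac{\sqrt t}2\,\E\sup_{s\le1}\Big(W_s-\frac\alpha4\sqrt s\Big)+C_\alpha t.
\end{align*}
The first coefficient exceeds $\frac14$. Splitting $(0,1]$ into dyadic intervals, we see that the last expectation is at most
\begin{align*}
\sum_{k\ge0}2^{-k/2}\,\E\Big(|W_1|-\frac\alpha{4\sqrt2}\Big)^+=o(1/\alpha)\qquad\text{as }\alpha\to\infty.
\end{align*}
Hence $\Theta(\mc C)\subset\mc C$, if $\alpha$ is large and then $T_0$ is small.

Schauder's theorem gives a fixed point $(\ell^0,\ell^1)$, that is, a strong solution of the McKean-Vlasov SDE. By the symmetry $x\mapsto1-x$, the pair $(\ell^1,\ell^0)$ is also a fixed point. The two solutions have different laws, because $\ell^0_t>\ell^1_t$ for $0<t\le T_0$.
\end{proof}

\section{Appendix: a maximal inequality}

The following bound is standard in empirical process theory. We include a proof for Hilbert-valued processes.

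\begin{lemma}\label{lem:iid}
Let $V^i$ be independent copies of a continuous $H$-valued semimartingale $V$ on $[0,T]$. Write $\|V^{\rm fv}\|_t$ for the total variation of $V^{\rm fv}$ on $[0,t]$. Then
\begin{align*}
\E\sup_{t\le T}\Big|\frac1N\sum_{i=1}^NV^i_t-\E V_t\Big|^2\le\frac CN\,\E\big[|V_0|^2+[V]_T+\|V^{\rm fv}\|_T^2\big],
\end{align*}
with a universal constant $C$.
\end{lemma}

\begin{proof}
The initial values are handled by independence, and the martingale parts by Doob's inequality. So assume that $V$ has finite variation and $V_0=0$. By symmetrization, it is enough to bound $\Sigma_t=\sum_i\varepsilon_iV^i_t$, where the $\varepsilon_i$ are independent random signs.

Condition on the $V^i$ and put $g_t=\sum_i\|V^i\|_T\|V^i\|_t$. For $s\le t$,
\begin{align*}
\E_\varepsilon|\Sigma_t-\Sigma_s|^4\le3\Big(\sum_i|V^i_t-V^i_s|^2\Big)^2\le3(g_t-g_s)^2.
\end{align*}
Kolmogorov's criterion in the time scale $g$, together with scaling, gives $\E_\varepsilon\sup_t|\Sigma_t|^4\le Cg_T^2$. Hence $\E\sup_t|\Sigma_t|^2\le C\E g_T=CN\,\E\|V\|_T^2$.
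\end{proof}

\end{document}
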